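\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}

\title{The support problem for the number of points on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be arbitrary varieties over a number field $K$. We determine when the primes dividing the number of points of $X$ modulo $\p$ (other than the residue characteristic) also divide the number of points of $Y$ modulo $\p$. The primes of $K$ fall into finitely many Chebotarev classes. On each class, either this happens for all but finitely many $\p$, because of a relation between two polynomials formed with the traces of Frobenius, or it fails with density one and by an unbounded number of prime factors. In particular, two smooth projective curves, surfaces, or complete intersections of equal dimension whose point counts have the same prime divisors have the same local zeta functions. We also prove a criterion for the divisibility of point counts and a Nullstellensatz for several varieties. No hypothesis on the Galois images is needed.
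\end{abstract}

\section{Introduction}

Erd\H os asked whether a positive integer $x$ is determined by the prime divisors of the numbers $x^n-1$. Corrales-Rodrig\'a\~nez and Schoof answered this by comparing the orders of the reductions of two points (\cite{CS}). Their theorem was extended to abelian varieties by Larsen (\cite{Larsen}) and to products of abelian varieties and tori by Perucca, who showed that it is enough to compare the prime divisors of the orders (\cite{Perucca09}). If we replace the order of a point by the number of points, we get a question which makes sense with no group law: how much of a variety is determined by the prime divisors of its point counts?

By a variety over a number field $K$ we mean a geometrically integral separated scheme of finite type, possibly singular or non-proper. For a prime $\p$ of $K$, write $q$ for the cardinality of the residue field and $p$ for its characteristic. For all but finitely many $\p$, a variety $X$ has a reduction modulo $\p$, and we call $N_X(\p)$ the number of its $\F_q$-points. Its number of $\F_{q^n}$-points has the form $\sum m_\alpha\alpha^n$, where the $m_\alpha$ are integers and $|\alpha|=q^{w(\alpha)/2}$ with $w(\alpha)$ a non-negative integer. We define the \emph{weight polynomial}
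$$W_X(\p,t)=\sum m_\alpha\,\alpha\, t^{w(\alpha)}\in\Z[t],$$
so that $N_X(\p)=W_X(\p,1)$. If $X$ is smooth and projective and $F$ is the geometric Frobenius, this is $\sum_i(-1)^i\tr(F\mid H^i(X))\,t^i$. For an abelian variety it is $\det(1-tF\mid H^1(X))$.

Given two varieties $X$, $Y$ and a set $\Sigma$ of primes of $K$, we consider three conditions:

\begin{description}
\item[(CSP)] For all but finitely many $\p$ in $\Sigma$, every prime $\ell\neq p$ which divides $N_X(\p)$ also divides $N_Y(\p)$.
\item[(WSP)] There are an integer $b$ and a subset of $\Sigma$ of positive upper density such that, for $\p$ in this subset, at most $b$ primes divide $N_X(\p)$ without dividing $N_Y(\p)$.
\item[(R)] For all but finitely many $\p$ in $\Sigma$, every non-zero complex root of $W_X(\p,t)$ is a root of $W_Y(\p,t)$.
\end{description}

\begin{main*}
Let $X$ and $Y$ be varieties over a number field $K$. There is a finite Galois extension $L/K$ with the following property. If $C$ is a conjugacy class of $\Gal(L/K)$ and $\Sigma_C$ is the set of primes whose Frobenius lies in $C$, then conditions (CSP), (WSP) and (R) are equivalent on $\Sigma_C$.
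\end{main*}

For $X$ and $Y$ smooth and projective one can take for $L$ the smallest field over which the algebraic monodromy group of $H^*(X)\oplus H^*(Y)$ is connected.

As far as we know, only abelian varieties had been treated, and only with a set of primes of density one. Hall and Perucca settled the case of elliptic curves and posed the problem for square-free abelian varieties (\cite{HP}). Abelian varieties fully of type GSp were treated by Ratazzi and by Perucca (\cite{Ratazzi}, \cite{Perucca15}), and square-free abelian varieties with connected monodromy by T.~Hui (\cite{THui}).
\newline

In section~\ref{consequences} we draw the following consequences. Let $X$ and $Y$ be smooth and projective, and suppose that $N_X(\p)$ and $N_Y(\p)$ have the same prime divisors for a set of primes of density one.

If $X$ and $Y$ are two curves, two surfaces, or two complete intersections of the same dimension, then their reductions have the same zeta function for all but finitely many $\p$. For curves this says that the Jacobians are $K$-isogenous. The statement is false for threefolds.

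In every dimension, the fields cut out by the semisimplified $\ell$-adic cohomology of $X$ and of $Y$ agree up to finite extensions.

We also show that, if $X$ is the product of an abelian variety and a torus, then in (WSP) the number $N_X(\p)$ may be replaced by the order of the reduction of a point which generates a Zariski dense subgroup.

Two further results complete the picture. Theorem~\ref{quotient} decides when $N_X(\p)$ divides $N_Y(\p)$. Theorem~\ref{null} concerns the primes dividing several point counts at once: if these always divide $N_Y(\p)$, then a polynomial identity is responsible.
\newline

The image of Galois in the cohomology of a general variety is not known. We show that it is enough to know that, modulo $\ell$, it contains a subgroup of bounded index of a Frobenius torus. This follows from the algebraic envelopes of C.\,Y.~Hui (\cite{CYHui}); for abelian varieties, both the envelopes and the Frobenius tori are due to Serre (\cite{SerreLetters}). An estimate for centralizers then shows that, when (R) fails, a suitable prime $\ell$ violates (CSP) with probability at least $c/\ell$. We conclude by the independence of the different $\ell$. This last strategy was used by Zywina for the torsion of abelian varieties (\cite{Zywina}).

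The analogous questions for one fixed $\p$ and varying $\F_{q^n}$ concern linear recurrences (see \cite{vdP} for divisibility, and \cite{CN} for the relation with Vojta's conjecture). We prove nothing about them, and we use no Diophantine approximation.

\section{Preliminaries}

Let $X$ have dimension $d$. By resolution of singularities, its class in the Grothendieck group of $K$-schemes is the class of a smooth projective variety $\tilde X$ of dimension $d$, plus an integral combination of classes of smooth projective schemes of smaller dimension. Fix such an expression for every variety under consideration (the trivial one if the variety is smooth and projective). Call $V_j$ the finitely many smooth projective schemes which occur, together with $\mathbb P^1$. We say that $\p$ is \emph{good} if it is odd, every $V_j$ has good reduction at $\p$, and the chosen expressions remain valid modulo $\p$. From now on we only consider good primes.

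Let $M_\ell=\bigoplus_{i,j}H^i(V_{j,\bar K},\Q_\ell)$, and let $n$ be its dimension. We call the summands \emph{blocks}. Reducing each block modulo $\ell$ and semisimplifying, we obtain a representation $\bar\rho_\ell$ of $\Gal_K=\Gal(\bar K/K)$ on an $\F_\ell$-vector space $\bar M_\ell$. Call $\Gamma_\ell$ its image.

By a Frobenius element we mean a geometric Frobenius element $F\in\Gal_K$ at a good prime $\p$. Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be its eigenvalues on $M_\ell$ for $\ell\neq p$, listed block by block, and let $w_i$ be the cohomological degree of the block of $\alpha_i$. By \cite{Deligne}, the characteristic polynomial on each block has integer coefficients independent of $\ell$, and $|\alpha_i|=q^{w_i/2}$ in every complex embedding.

Let $\mathfrak S$ be the group of permutations of $\{1,\ldots,n\}$ preserving each block, and let $\ch:\Gm^n\to\Gm^n/\mathfrak S$ be the quotient map. Put
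$$R=\Z[z_1,\ldots,z_n]^{\mathfrak S},\qquad w(t)=(t^{w_1},\ldots,t^{w_n}).$$
An element $f$ of $R$ can be evaluated on the eigenvalues of any block-diagonal matrix. It defines an integer $f(\p)=f(\alpha)$, whose class modulo $\ell\neq p$ is $f(\bar\rho_\ell(F))$. The function $N_X$ is given by a linear form in $R$, and the weight polynomial is obtained by evaluating
$$W_X(z,t)=N_X(w(t)z)\in R[t].$$
This has degree $2d$ in $t$. Its leading coefficient is the coordinate belonging to $H^{2d}(\tilde X)$, which is invertible on $\Gm^n$ and takes the value $q^d$ at $\p$.

Let $\mathbf G$ be the Zariski closure of the image of $\Gal_K$ in $\GL(M_2)$. We define $L$ as the fixed field of the preimage of the identity component $\mathbf G^0$.

We use two results on the representations $\bar\rho_\ell$.

\begin{thm}[{C.\,Y.~Hui, \cite[Theorem 2.0.5, Proposition 2.0.3, Remark 1.2]{CYHui}}]\label{envelope}
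Let $V$ be a smooth projective variety over $K$ and let $\phi_\ell$ be the semisimplified reduction of $H^i(V_{\bar K},\Q_\ell)$, of dimension $n$. There are a finite Galois extension $K'/K$, a constant $c$ and, for every large $\ell$, a connected reductive subgroup $\bar{\mathbf G}_\ell$ of $\GL_{n,\F_\ell}$ such that:
\begin{enumerate}
\item[(i)] $\phi_\ell(\Gal_{K'})$ is a subgroup of $\bar{\mathbf G}_\ell(\F_\ell)$ of index at most $c$;
\item[(ii)] once diagonalized over $\bar\F_\ell$, a maximal torus of $\bar{\mathbf G}_\ell$ is defined by equations $\prod z_i^{k_i}=1$ with $|k_i|\leq c$.
\end{enumerate}
\end{thm}

\begin{thm}[{Serre, \cite[Th\'eor\`eme 1 and \S3.2]{SerreInd}}]\label{independence}
There are a finite Galois extension $L'/K$ containing $L$ and a constant $\ell_1$ such that $\Gal_{L'}$ maps onto $\prod_{\ell>\ell_1}\bar\rho_\ell(\Gal_{L'})$.
\end{thm}

Serre's statement gives an open subgroup of $\Gal_K$ whose image is the product of its images over all $\ell$. The form above follows because an open subgroup of a product contains the product of all but finitely many factors.

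Let $\Phi$ be the multiplicative group generated by $\alpha_1,\ldots,\alpha_n$. The \emph{Frobenius torus} $T$ of $F$ is the subgroup of $\Gm^n$ defined by the equations $\prod z_i^{k_i}=1$ for those $k\in\Z^n$ such that $\prod\alpha_i^{k_i}$ is a root of unity. It is a split torus over $\Z$ with character group $\Phi/\Phi_{tors}$. Every such $k$ satisfies $\sum k_iw_i=0$, so $T$ contains the image of $w$. The next two lemmas adapt Serre's theory of these tori (\cite{SerreLetters}) to all the components of $\mathbf G$.

\begin{lem}\label{finite}
There is an integer $m\geq1$ such that $\alpha^m\in T$ for every Frobenius element. Moreover, only finitely many cosets $\alpha T$ occur.
\end{lem}
\textit{Proof.}
The field $\Q(\alpha)$ has degree at most $n!$, so its roots of unity have bounded order. This gives $m$. The $\alpha_i$ are algebraic integers with $\alpha_i\bar\alpha_i=q^{w_i}$, so they are units outside $p$. For a valuation $v$ with $v(p)=1$, the numbers $v(\alpha_i)$ lie between $0$ and $w_i[K:\Q]$ and have bounded denominators. Hence the vectors $(v(\alpha_i))_i$ belong to a finite set independent of $\p$. By Kronecker's theorem, $\prod\alpha_i^{k_i}$ is a root of unity exactly when $k$ is orthogonal to $(w_i)_i$ and to the vectors $(v(\alpha_i))_i$ for all $v$ over $p$. So finitely many tori $T$ occur, and $\alpha T$ is a component of the preimage of $T$ under the $m$-th power map.
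\hfill $\square$

\begin{lem}\label{generic}
For every conjugacy class $C$ of $\Gal(L/K)$ there is a coset $D_C$ of a subtorus of $\Gm^n$ over $\bar\Q$ such that:
\begin{enumerate}
\item[(i)] for every $\p$ in $\Sigma_C$, the vector of eigenvalues lies in $\pi(D_C)$ for some $\pi\in\mathfrak S$;
\item[(ii)] every $\sigma\in\Gal(L'/K)$ over $C$ is the restriction of a Frobenius element for which, with a suitable numbering of the eigenvalues, $\alpha T=D_C$.
\end{enumerate}
\end{lem}
\textit{Proof.}
Embed $\bar\Q$ in $\bar\Q_2$. The class $C$ corresponds to conjugate components of $\mathbf G$. Taking characteristic polynomials on the blocks maps them onto one and the same subset of $\Gm^n/\mathfrak S$, whose closure $\Omega$ is irreducible.

Let $F$ be a Frobenius element over $C$ and put $m'=m[L:K]$. The powers $F^{1+km'}$ lie over $C$, and the points $\alpha^{1+km'}$ are Zariski dense in $\alpha T$. Thus $\ch(\alpha T)\subseteq\Omega$. This subset is closed because $\ch$ is finite.

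By Chebotarev's theorem, the Frobenius elements restricting to $\sigma$ are Zariski dense in a component of $\mathbf G$. By Lemma~\ref{finite} they give finitely many closed sets $\ch(\alpha T)$, which therefore cover $\Omega$. So one of them equals $\Omega$. For this one $\ch^{-1}(\Omega)=\bigcup_\pi\pi(\alpha T)$. We take for $D_C$ any irreducible component of $\ch^{-1}(\Omega)$.
\hfill $\square$\newline

We call a point $x$ of $D_C$ \emph{regular} if two coordinates belonging to the same block agree at $x$ only when they agree on all of $D_C$. If $D_C=\alpha T$, the latter means that the corresponding $\alpha_i$ are equal. The regular points form a dense open subset of $D_C$, which is stable under multiplication by $w(t)$.

\section{The Galois image modulo $\ell$}

Fix a Frobenius element $F$. Let $\lambda$ be a prime of $\Q(\alpha)$ with residue field $\F_\ell$, where $\ell$ is so large that $\ell\neq p$ and distinct $\alpha_i$ remain distinct modulo $\lambda$. Choose a basis of $\bar M_\ell$, adapted to the blocks, in which the semisimple part of $\bar\rho_\ell(F)$ is the diagonal matrix $\bar\alpha=(\alpha\bmod\lambda)$. We identify $\Gm^n(\F_\ell)$ with the diagonal matrices. Notice that $\bar\alpha$ is a power of $\bar\rho_\ell(F)$, so it belongs to $\Gamma_\ell$.

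\begin{lem}\label{torus}
There is an integer $N\geq1$ such that, for all large $\ell$ and all $\lambda$ as above, $\Gamma_\ell$ contains the $N$-th power of every element of $T(\F_\ell)$.
\end{lem}
\textit{Proof.}
For a character $x:\Phi/\Phi_{tors}\to\F_\ell^*$, let $[x]$ be the operator which acts by $x(\alpha_i)$ on the generalized eigenspace of $F$ for the eigenvalue $\bar\alpha_i$. These operators are exactly the elements of $T(\F_\ell)$. In this form the statement makes sense for any direct sum of cohomology groups, with no reference to blocks or bases.

\emph{First step.} Suppose that we have a single cohomology group of a smooth projective variety. Apply Theorem~\ref{envelope} and put $h=[K':K]$. The element $\bar\alpha^h$ of $\bar{\mathbf G}_\ell$ is semisimple, so it lies in a maximal torus. Diagonalize this torus in a basis $e_1,\ldots,e_n$ over $\bar\F_\ell$, numbered so that $\bar\alpha^he_i=\bar\alpha_i^he_i$.

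For large $\ell$, the equality $\bar\alpha_i^h=\bar\alpha_j^h$ implies $\alpha_i^h=\alpha_j^h$ and hence $x(\alpha_i)=x(\alpha_j)$. So $[x]e_i=x(\alpha_i)e_i$. Let $\prod z_i^{k_i}=1$ be an equation of the maximal torus with $|k_i|\leq c$. Then $\prod\alpha_i^{hk_i}\equiv1\pmod\lambda$. There are finitely many such products, so for large $\ell$ this congruence is an equality, and $\prod x(\alpha_i)^{k_i}=1$. Thus $[x]$ lies in the maximal torus. Since it is defined over $\F_\ell$, it lies in $\bar{\mathbf G}_\ell(\F_\ell)$, and by the bound on the index a fixed power of it lies in the Galois image.

\emph{Second step.} We make two reductions. Over a finite Galois extension of $K$ the representation $\bar\rho_\ell$ remains semisimple, and $F$ is replaced by a power $F^h$. For large $\ell$ the operator attached to $F^h$ and to the restriction of $x$ is $[x]^h$. So we may extend $K$, replace the $V_j$ by their components, and assume that they are geometrically connected.

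Next, choose an elliptic curve $\mathcal E$ over $K$ with good reduction at $\p$ and add $U=H^1(\mathcal E)$ to the representation. This replaces $\Phi/\Phi_{tors}$ by a larger lattice, which has a homomorphism to $\Phi/\Phi_{tors}$ restricting to the $e$-th power map for some $e\geq1$. So $x^e$ always extends, and it suffices to treat the larger representation.

\emph{Third step.} The groups $H^0(V_j)$ are now trivial representations and can be omitted. Choose an odd integer $k$ larger than every $2\dim V_j$. For $0<i\leq2\dim V_j$ write $k=i+\epsilon_i+2a_i$ with $\epsilon_i\in\{0,1\}$. By the K\"unneth formula,
$$\bigl(U\otimes(\det U)^{(k-1)/2}\bigr)\oplus\bigoplus_{j,\ i>0}H^i(V_j)\otimes U^{\otimes\epsilon_i}\otimes(\det U)^{a_i}$$
is a direct summand of $H^k(V)$, where $V=\mathcal E\times\mathbb P^k\times\prod V_j$. The same formula defines a representation $\psi$ of $\GL(\bar U)\times\prod\GL(\bar H^i(V_j))$, the bars denoting semisimplified reductions. An element of the kernel of $\psi$ acts on $\bar U$ by a scalar $\zeta$ with $\zeta^k=1$, and on the other blocks by powers of $\zeta$. So the kernel is central and is killed by $k$.

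For large $\ell$ the representation $\psi\circ\bar\rho_\ell$ is semisimple, because a tensor product of two semisimple representations in characteristic $\ell$ is semisimple when the sum of their dimensions is less than $\ell+2$ (\cite{SerreTensor}). By the Brauer--Nesbitt theorem it is a direct summand of $\bar H^k(V)$. The eigenvalues of $F$ on $H^k(V)$ lie in $\Phi$, and the operator attached to $x$ on $\bar H^k(V)$ restricts to $\psi([x])$ on this summand. The first step gives a fixed $N_0$ and an element $\gamma\in\Gamma_\ell$ with $\psi(\gamma)=\psi([x]^{N_0})$. Hence $[x]^{kN_0}=\gamma^k$ belongs to $\Gamma_\ell$.
\hfill $\square$\newline

Now let $\sigma\in\Gal(L'/K)$ lie over $C$, and take $F$ as in Lemma~\ref{generic}(ii). Put
$$\Gamma'_\ell=\bar\rho_\ell(\Gal_{L'}),\qquad\Delta_\ell=\bar\rho_\ell(F)\,\Gamma'_\ell,\qquad r=\dim T.$$
After multiplying $N$ by $[L':K]$, the group $H_\ell$ of $N$-th powers in $T(\F_\ell)$ is contained in $\Gamma'_\ell$. For $\ell>[L':K]$ the unipotent part of $\bar\rho_\ell(F)$ lies in $\Gamma'_\ell$, so $\bar\alpha H_\ell\subseteq\Delta_\ell$. We call $y\in\bar\alpha H_\ell$ regular if, for $i$ and $j$ in the same block, $y_i=y_j$ implies $\alpha_i=\alpha_j$.

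\begin{lem}\label{count}
There is a constant $c>0$ such that, for all large $\ell$ as above and every regular $y\in\bar\alpha H_\ell$, at least $c\,\ell^{-r}\#\Delta_\ell$ elements of $\Delta_\ell$ have the same characteristic polynomial as $y$ on every block.
\end{lem}
\textit{Proof.}
Split each block into the eigenspaces of $\bar\alpha$. All regular $y$ have the same centralizer $Z$ in $\Gamma'_\ell$, consisting of the elements which preserve each of these subspaces. The group $T$ acts on them by scalars, so $H_\ell$ is a central subgroup of $Z$.

\emph{First step.} Let $z\in Z$ have order coprime to $\ell$. We show that $z^{mN}\in H_\ell$, with $m$ as in Lemma~\ref{finite}.

By Chebotarev's theorem, every element of $\Delta_\ell$ is the image of a Frobenius element at a prime of $\Sigma_C$ not over $\ell$. Reducing Lemma~\ref{generic}(i) modulo a prime over $\lambda$, we see that its vector of eigenvalues lies in $\pi(\bar\alpha T(\bar\F_\ell))$ for some $\pi\in\mathfrak S$.

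Diagonalize $z$ over $\bar\F_\ell$ inside each of the above subspaces, and call $e$ the resulting vector of eigenvalues. For $h\in H_\ell$, the element $\bar\alpha hz$ of $\Delta_\ell$ has eigenvalues $\bar\alpha he$. So there is one $\pi$ such that
$$\bar\alpha he\in\pi(\bar\alpha T(\bar\F_\ell))$$
for at least $\#H_\ell/n!$ elements $h$. The quotient of two such elements lies in $T\cap\pi T$. If $\pi T\neq T$, this intersection lies in the kernel of a fixed non-trivial character of $T$, so it has $O(\ell^{r-1})$ points over $\F_\ell$. But $\#H_\ell\geq((\ell-1)/N)^r$. Hence $\pi T=T$ when $\ell$ is large.

Therefore $e\in\pi(\bar\alpha)\bar\alpha^{-1}T(\bar\F_\ell)$, and $e^m\in T(\bar\F_\ell)$. In particular $z^m$ is a scalar on each of our subspaces. So it is the diagonal matrix $e^m$, and it lies in $T(\F_\ell)$. This gives $z^{mN}\in H_\ell$.

\emph{Second step.} We bound the order of $Z$. Let $S$ be a Sylow subgroup of $Z$ for a prime $\ell'\neq\ell$. The quotient $S/(S\cap H_\ell)$ is killed by $mN$, so it is trivial unless $\ell'$ divides $mN$. Over $\bar\F_\ell$ the group $S$ is conjugate to a group of monomial matrices. So it has an abelian subgroup of index at most $n!$ generated by $n$ elements, and the quotient has order at most $n!\,(mN)^n$. It follows that
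$$\#Z\leq c^{-1}\ell^{\,r}\,\#S_\ell,$$
where $S_\ell$ is an $\ell$-Sylow subgroup of $Z$ and $c>0$ is independent of $\ell$.

\emph{Third step.} Let $\gamma$ run over representatives of $\Gamma'_\ell/Z$ and let $u$ run over $S_\ell$. The elements $\gamma yu\gamma^{-1}$ lie in $\Delta_\ell$ and have the same characteristic polynomials as $y$. They are distinct by the uniqueness of the Jordan decomposition. Their number is $\#\Gamma'_\ell\,\#S_\ell/\#Z\geq c\,\ell^{-r}\#\Delta_\ell$.
\hfill $\square$

\section{The proof of the Main Theorem}

\begin{prop}\label{sieve}
Let $f,g\in R$, and suppose that $f(x)=0$ and $g(x)\neq0$ for some regular point $x\in D_C(\bar\Q)$. Then every sufficiently large number field $E$ has the following property. Given $b$, $\ell_0$ and $\varepsilon>0$, there is a finite set $\Lambda$ of primes $\ell>\ell_0$ splitting completely in $E$ such that, for all $\p$ in $\Sigma_C$ outside a set of density less than $\varepsilon$, more than $b$ primes of $\Lambda$ divide $f(\p)$ and do not divide $g(\p)$.
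\end{prop}
Here ``sufficiently large'' means containing a certain fixed number field.\newline

\noindent\textit{Proof.}
Fix $\sigma\in\Gal(L'/K)$ over $C$ and use the notation of Lemma~\ref{count}. Consider the points $u\in T$ such that $\alpha u^N$ is regular, $f(\alpha u^N)=0$ and $g(\alpha u^N)\neq0$. They form a non-empty open subset of the zero set of one function on $T$. Choose an irreducible component $\mathcal U$ over $\bar\Q$; it has dimension at least $r-1$. Let $E$ contain $\Q(\alpha)$ and a field of definition of $\mathcal U$, for each of the finitely many $\sigma$.

Let $\ell$ be large and split completely in $E$. By the Lang--Weil estimate, the reduction of $\mathcal U$ modulo a prime over $\ell$ has at least $\frac12\ell^{r-1}$ points $u$ over $\F_\ell$. Each gives a regular element $y=\bar\alpha u^N$ of $\bar\alpha H_\ell$ with $f(y)=0$ and $g(y)\neq0$. The fibres of $u\mapsto\ch(\bar\alpha u^N)$ have at most $N^rn!$ elements. By Lemma~\ref{count}, the elements of $\Delta_\ell$ at which $f$ vanishes and $g$ does not vanish form a proportion at least $c'/\ell$, with $c'>0$ independent of $\ell$.

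Give the coset $F\cdot\Gal_{L'}$ its invariant probability measure. By Theorem~\ref{independence}, the maps $\bar\rho_\ell$ for $\ell>\ell_1$ are independent random variables, uniformly distributed on the sets $\Delta_\ell$. The sum of $1/\ell$ over the primes splitting completely in $E$ diverges. By the Borel--Cantelli lemma, almost every $\gamma$ in the coset satisfies
$$f(\bar\rho_\ell(\gamma))=0,\qquad g(\bar\rho_\ell(\gamma))\neq0$$
for infinitely many such $\ell$. So there is a finite set $\Lambda$ of such primes, all greater than $\ell_0$, for which this happens more than $b$ times with probability greater than $1-\varepsilon$. We may take the same $\Lambda$ for all $\sigma$. The event in question is invariant under conjugation and depends only on the image of $\gamma$ in a finite quotient of $\Gal_K$. We conclude by Chebotarev's theorem.
\hfill $\square$\newline

\noindent\textit{Proof of the Main Theorem.}
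Let $d=\dim X$. Since $W_X(\p,t)$ has degree $2d$, its non-zero roots are roots of $W_Y(\p,t)$ if and only if
\begin{equation}\label{divides}
W_X(z,t)\quad\text{divides}\quad\bigl(t\,W_Y(z,t)\bigr)^{2d}
\end{equation}
at $z=\alpha$.

\emph{First step.} Suppose that (R) holds. The leading coefficient of $W_X(\p,t)$ is $q^d$, so the quotient in \eqref{divides} lies in $\Z[1/p][t]$. Setting $t=1$ gives (CSP). Clearly (CSP) implies (WSP), with $b=1$.

\emph{Second step.} Suppose that \eqref{divides} fails for some good $\p$ in $\Sigma_C$. The leading coefficient of $W_X(z,t)$ is invertible on $\Gm^n$, so division with remainder shows that \eqref{divides} defines a closed $\mathfrak S$-invariant subset of $\Gm^n$. By Lemma~\ref{generic}(i), this subset does not contain $D_C$. Hence there are a regular point $x\in D_C(\bar\Q)$ and $\tau\in\bar\Q^*$ with
$$W_X(x,\tau)=0,\qquad W_Y(x,\tau)\neq0.$$
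The point $w(\tau)x$ is a regular point of $D_C$ at which $N_X$ vanishes and $N_Y$ does not. Apply Proposition~\ref{sieve} to $f=N_X$ and $g=N_Y$. As $b$ and $\varepsilon$ are arbitrary, (WSP) fails. So (WSP) implies (R), and indeed it implies \eqref{divides} for every good $\p$ in $\Sigma_C$.
\hfill $\square$\newline

If $X$ is smooth and projective then $W_X(\p,0)=1$. In this case the quotient in \eqref{divides} lies in $\Z[t]$ by Gauss's lemma, and the restriction $\ell\neq p$ in (CSP) can be dropped.

We now take multiplicities into account.

\begin{thm}\label{quotient}
With the notation of the Main Theorem, the following are equivalent:
\begin{enumerate}
\item[(i)] on a subset of $\Sigma_C$ of positive upper density, the denominator of $N_Y(\p)/N_X(\p)$ has a bounded number of distinct prime factors;
\item[(ii)] $W_X(\p,t)$ divides $t^{2\dim X}W_Y(\p,t)$ in $\Q[t]$ for every good $\p$ in $\Sigma_C$;
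\item[(iii)] $N_X(\p)$ divides $N_Y(\p)$ in $\Z[1/p]$ for every good $\p$ in $\Sigma_C$.
\end{enumerate}
\end{thm}
\textit{Proof.}
By the Lang--Weil estimate, $N_X(\p)$ and $N_Y(\p)$ are non-zero for all but finitely many $\p$. As above, (ii) implies (iii) and (iii) implies (i).

Suppose that (ii) fails. Let $R_C$ be the ring of restrictions to $D_C$ of the elements of $R$. It is a domain. Since $D_C$ is stable under $w(t)$, it is graded by giving $z_i$ the weight $w_i$. Give $t$ the weight $-1$, so that $W_X$ and $W_Y$ have weight zero in $R_C[t]$.

Among the solutions $A,B\in R_C[t]$ of
$$A\,W_X=B\,W_Y,\qquad B\neq0,$$
choose one for which $B$ has minimal degree in $t$. Passing to homogeneous components, we may assume that $A$ and $B$ are homogeneous of the same weight $k$. By minimality they are coprime over the fraction field of $R_C$, and $\deg B\leq2\dim X$. The polynomial $B$ is not a monomial in $t$. Otherwise $W_X$ would divide $t^{2\dim X}W_Y$ over the fraction field, hence at every point of $D_C$, and (ii) would hold.

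So for a sufficiently general regular $x\in D_C(\bar\Q)$, the polynomial $B(x,t)$ has a root $\tau\neq0$ and $A(x,\tau)\neq0$. Choose $f,g\in R$ restricting to $B(z,1)$ and $A(z,1)$. By homogeneity,
$$f(w(\tau)x)=\tau^kB(x,\tau)=0,\qquad g(w(\tau)x)=\tau^kA(x,\tau)\neq0.$$
On $\Sigma_C$ we have $g(\p)N_X(\p)=f(\p)N_Y(\p)$. So every prime dividing $f(\p)$ and not $g(\p)$ divides the denominator of $N_Y(\p)/N_X(\p)$. By Proposition~\ref{sieve}, (i) fails.
\hfill $\square$

\section{On the consequences of the Main Theorem}\label{consequences}

A set of primes of density one meets every $\Sigma_C$ in a set of positive density. So a hypothesis made on such a set holds on every class.

\begin{cor}\label{zeta}
Let $X$ and $Y$ be smooth projective varieties of the same dimension $d\geq1$ satisfying (WSP) on $\Sigma_C$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $X$ and $Y$ are curves, or complete intersections in projective spaces;
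\item[(ii)] $d=2$, and (WSP) also holds with $X$ and $Y$ exchanged.
\end{enumerate}
Then $N_X(\p)=N_Y(\p)$ for every good $\p$ in $\Sigma_C$. If the hypotheses hold for every class $C$, then the reductions of $X$ and $Y$ at every good prime have the same zeta function. For curves, the Jacobians are then $K$-isogenous.
\end{cor}
\textit{Proof.}
In case (i), the cohomology outside degree $d$ is that of $\mathbb P^d$. So $W_X(\p,t)-W_Y(\p,t)$ is a constant multiple of $t^d$. It vanishes at a non-zero root of $W_X(\p,t)$, so it is zero.

In case (ii), Poincar\'e duality gives integers $a$, $a'$ such that
$$W_X(\p,t)=1-at+a't^2-qat^3+q^2t^4=t^2(u^2-au+a'-2q),\qquad u=t^{-1}+qt,$$
and similarly for $Y$. The map $t\mapsto u$ from $\mathbb C^*$ to $\mathbb C$ is surjective, and two monic quadratic polynomials with the same set of roots are equal. So again $W_X(\p,t)=W_Y(\p,t)$.

If this holds for every good $\p$, then by Chebotarev's theorem $H^i(X)$ and $H^i(Y)$ have isomorphic semisimplifications for every $i$. This gives the zeta functions, and the last assertion is Faltings's isogeny theorem (\cite{Faltings}).
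\hfill $\square$

\begin{cor}
Let $X$ and $Y$ be smooth projective varieties satisfying (WSP) on the primes which split completely in $L$. For every $\ell$, an element of $\Gal_K$ acting trivially on the semisimplification of $H^*(Y_{\bar K},\Q_\ell)$ acts on the semisimplification of $H^*(X_{\bar K},\Q_\ell)$ through a fixed finite group.
\end{cor}
\textit{Proof.}
Let $\mathbf H$ be the Zariski closure of the image of $\Gal_L$ on the sum of the two semisimplifications. By density, \eqref{divides} holds at every element of $\mathbf H$. Let $\mathbf N$ be the identity component of the kernel of the action of $\mathbf H$ on the cohomology of $Y$. For $\gamma\in\mathbf N$, the polynomial $W_X(\gamma,t)$ has constant term $1$ and divides a fixed non-zero polynomial. So it takes finitely many values, and it is constant on $\mathbf N$. Thus the character of $\mathbf N$ on each $H^i(X)$ is constant. Being normal in $\mathbf H$, the group $\mathbf N$ acts semisimply, so it is trivial.
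\hfill $\square$\newline

For abelian varieties we obtain a version of the theorem of \cite{THui} with positive density in place of density one. The argument with weights is known, see \cite{THui} and \cite{KL}.

\begin{cor}\label{abelian}
Let $X$ and $Y$ be abelian varieties. Then (WSP) holds on the primes which split completely in $L$ if and only if every simple factor of $X_L$ is $L$-isogenous to a factor of $Y_L$.
\end{cor}
\textit{Proof.}
The condition on the factors clearly implies (R). Conversely, assume (WSP). Then \eqref{divides} holds on $\mathbf G^0$, which is reductive by \cite{Faltings}. At a general element of a maximal torus it says that every weight of $H^1(X)$ is a weight of $H^1(Y)$. By \cite[Corollary 5.11]{Pink} these representations of $\mathbf G^0$ are minuscule: the weights of each absolutely irreducible constituent form one orbit under the Weyl group. So two constituents with a common weight are isomorphic, and every constituent of $H^1(X)$ occurs in $H^1(Y)$. By \cite{Faltings}, $\Hom_L(X',Y_L)\neq0$ for every simple factor $X'$ of $X_L$.
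\hfill $\square$\newline

We now return to the order of a point, which can be compared with the point counts of any variety.

\begin{cor}\label{points}
Let $G$ be the product of an abelian variety and a torus over $K$, and let $Q\in G(K)$ generate a Zariski dense subgroup. For $X=G$ and any variety $Y$, the Main Theorem remains true if in (WSP) the number $N_G(\p)$ is replaced by the order of $(Q\bmod\p)$.
\end{cor}
\textit{Proof.}
The order divides $N_G(\p)$, so we only have to show that the new condition fails when (R) fails. In that case Proposition~\ref{sieve} applies to $f=N_G$ and $g=N_Y$. Let $E$ be as in its proof, and let $\ell$ be a large prime splitting completely in $E$.

By Lemma~\ref{torus}, $\Gamma_\ell$ contains $w(\tau^N)$ for all $\tau\in\F_\ell^*$. For each $\gamma\in\Gamma_\ell$, the expression $N_G(w(\tau^N)\gamma)$ is a non-zero polynomial in $\tau$ of bounded degree. Averaging over $\tau$, we find that the primes $\p$ for which $\ell$ divides $N_G(\p)$ have density $O(1/\ell)$.

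The group $\Gal_K$ acts on the $\ell$-th roots of $Q$ by affine transformations. By \cite[Theorem 1]{Bertrand} the translations which occur have bounded index in $G[\ell]$, so for large $\ell$ they all occur. If $\ell$ divides $N_G(\p)$ but not the order of $(Q\bmod\p)$, then the Frobenius transformation has a fixed point and its linear part has the eigenvalue $1$. Among the transformations with a given linear part of this kind, at most a proportion $1/\ell$ have a fixed point. So these $\p$ have density $O(\ell^{-2})$.

Hence, outside a set of density $O(1/\ell_0)$, every prime of $\Lambda$ which divides $N_G(\p)$ divides the order of $(Q\bmod\p)$. We conclude because $b$, $\ell_0$ and $\varepsilon$ are arbitrary.
\hfill $\square$\newline

The classes $\Sigma_C$ are needed in the Main Theorem, since an elliptic curve and a quadratic twist of it have the same number of points for at least half of the primes. The next example shows that Corollaries~\ref{zeta} and~\ref{abelian} cannot be extended in the obvious ways.

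\begin{exa}
Let $\mathcal E$ be an elliptic curve over $\Q$ without complex multiplication. The point counts of the threefolds $\mathcal E\times\mathcal E\times\mathbb P^1$ and $\mathcal E\times\mathbb P^1\times\mathbb P^1$ have the same prime divisors, but the Betti numbers are different.

Now write $\mathcal E_a$ for the quadratic twist by $a$, and consider $\mathcal E\times\mathcal E_2\times\mathcal E_3$ and $\mathcal E\times\mathcal E_2\times\mathcal E_6$. If $2$ and $3$ are squares modulo $p$, all the factors have the same reduction. Otherwise, in both products, the factors reduce to $\mathcal E$ and to its non-trivial twist, and both of these occur. So the point counts have the same prime divisors. The two abelian varieties are square-free over $\Q$ and are not $\Q$-isogenous.
\end{exa}

For the orders of two points it is enough to test an arbitrary infinite set of primes $\ell$ (\cite{Perucca09}). This is no longer true for point counts, which explains the field $E$ in Proposition~\ref{sieve}:

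\begin{exa}
Let $X$ be the complement in $\mathbb P^2_\Q$ of the nodal cubic $y^2z=x^2(x+z)$, and let $Y$ be a point. Then $N_X(p)=p^2+1$ for odd $p$. No prime $\ell\equiv3\pmod4$ divides this number, and yet (R) fails.
\end{exa}

\section{The support problem for several varieties}

Let $X_1,\ldots,X_k$ and $Y$ be varieties over $K$. We ask when the common prime divisors of the numbers $N_{X_i}(\p)$ divide $N_Y(\p)$. The answer holds for arbitrary elements of $R$, that is, for integer polynomials in the coefficients of the characteristic polynomials of Frobenius.

\begin{thm}\label{null}
Let $f_1,\ldots,f_k,g\in R$. Exactly one of the following holds:
\begin{enumerate}
\item[(i)] there are positive integers $c$, $a$, $e$ and $h_1,\ldots,h_k\in R$ such that, for every good $\p$,
$$c\,q^a\,g(\p)^e=h_1(\p)f_1(\p)+\cdots+h_k(\p)f_k(\p);$$
\item[(ii)] there is a number field $E$ such that, for every large prime $\ell$ splitting completely in $E$, the primes $\p$ for which $\ell$ divides every $f_i(\p)$ and does not divide $g(\p)$ have positive density.
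\end{enumerate}
\end{thm}
\textit{Proof.}
The two statements are clearly incompatible. Suppose that, for some class $C$, a point $x\in D_C(\bar\Q)$ is a zero of every $f_i$ and not a zero of $g$. Write $D_C=\alpha T$ as in Lemma~\ref{generic}, take $N$ as in Lemma~\ref{torus}, and write $x=\alpha u^N$ with $u\in T(\bar\Q)$. Put $E=\Q(\alpha,u)$. If $\ell$ is large and splits completely in $E$, the reduction $\bar\alpha\bar u^N$ belongs to $\Gamma_\ell$. Every $f_i$ vanishes at this element and $g$ does not. Chebotarev's theorem gives (ii).

Now suppose that there is no such point. Let $\delta=z_1\cdots z_n$, so that $\Gm^n/\mathfrak S$ has coordinate ring $(R\otimes\Q)[1/\delta]$ over $\Q$. Let $I$ be the ideal of the elements of this ring which vanish at every good $\p$. By Lemma~\ref{generic}(i), the zero set of $I$ is contained in $\bigcup_C\ch(D_C)$. So $g$ vanishes at all the common zeros of $I$ and the $f_i$. By Hilbert's Nullstellensatz, a power of $g$ lies in the ideal generated by $I$ and the $f_i$. We clear the denominators by multiplying by an integer and by an even power of $\delta$. Since $\delta(\p)^2=q^{w_1+\cdots+w_n}$, we obtain (i).
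\hfill $\square$\newline

Thus one suitable prime $\ell$ decides the question for all the others. In contrast with the Main Theorem, this statement is useful only when the hypothesis is known for a set of primes $\p$ of density one. The common zeros of several functions may have codimension greater than one, and the divergent series of Proposition~\ref{sieve} is then not available.

\begin{thebibliography}{99}

\bibitem{Bertrand} D. Bertrand, \emph{Galois representations and transcendental numbers}, in: New advances in transcendence theory (Durham, 1986), Cambridge Univ. Press, 1988, 37--55.

\bibitem{CS} C. Corrales-Rodrig\'a\~nez and R. Schoof, \emph{The support problem and its elliptic analogue}, J. Number Theory 64 (1997), 276--290.

\bibitem{CN} P. Corvaja and J. Noguchi, \emph{A new unicity theorem and Erd\H os' problem for polarized semi-abelian varieties}, Math. Ann. 353 (2012), 439--464.

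\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{HP} C. Hall and A. Perucca, \emph{On the prime divisors of the number of points on an elliptic curve}, C. R. Math. 351 (2013), 1--3; see also arXiv:1109.2440.

\bibitem{CYHui} C.\,Y. Hui, \emph{$\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. 151 (2015), 1215--1241; numbering as in arXiv:1305.2001.

\bibitem{THui} T. Hui, \emph{A radical characterization of abelian varieties}, arXiv:1708.07899.

\bibitem{KL} C. Khare and M. Larsen, \emph{Abelian varieties with isogenous reductions}, C. R. Math. 358 (2020), 1085--1089.

\bibitem{Larsen} M. Larsen, \emph{The support problem for abelian varieties}, J. Number Theory 101 (2003), 398--403.

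\bibitem{Perucca09} A. Perucca, \emph{Two variants of the support problem for products of abelian varieties and tori}, J. Number Theory 129 (2009), 1883--1892; arXiv:0712.2815.

\bibitem{Perucca15} A. Perucca, \emph{The prime divisors of the number of points on abelian varieties}, J. Th\'eor. Nombres Bordeaux 27 (2015), 805--814.

\bibitem{Pink} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. 495 (1998), 187--237.

\bibitem{vdP} A.\,J. van der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris 306 (1988), 97--102.

\bibitem{Ratazzi} N. Ratazzi, \emph{Classe d'isog\'enie de vari\'et\'es ab\'eliennes pleinement de type GSp}, J. Number Theory 147 (2015), 156--171.

\bibitem{SerreLetters} J.-P. Serre, \emph{Lettres \`a Ken Ribet} (1981) and \emph{Lettre \`a Marie-France Vign\'eras} (1986), in: \OE uvres IV, Springer, 2000.

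\bibitem{SerreTensor} J.-P. Serre, \emph{Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes}, Invent. Math. 116 (1994), 513--530.

\bibitem{SerreInd} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013), 541--554.

\bibitem{Zywina} D. Zywina, \emph{Abelian varieties over large algebraic fields with infinite torsion}, Israel J. Math. 211 (2016), 493--508.

\end{thebibliography}

\end{document}
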